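\documentclass{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathbb F}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{HKR Theorem for Nonconnective Smooth $S$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
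We prove \'etale descent and an HKR theorem for Zariski smooth commutative $S$-algebras, with no
connectivity hypothesis. For connective algebras we replace smoothness by a sharp dimension bound.

\vspace{10pt}
\noindent
MSC: 55P43, 13D03
\end{abstract}

\section{Introduction}

The theorem of Hochschild, Kostant and Rosenberg (HKR) identifies the Hochschild homology of a smooth
discrete algebra $k\to A$ with an exterior algebra:
$$HH_\ast(A|k)\cong \Lambda^\ast_A\,\Omega^1_{A|k}.$$
McCarthy and Minasian \cite{MM1} proposed a version for commutative $S$-algebras. In it, topological
Andr\'e-Quillen homology $TAQ$ takes the place of $\Omega^1$, and the free commutative algebra
$\PP_A\Sigma TAQ$ takes the place of the exterior algebra. They call an algebra thh-smooth if it is
locally thh-\'etale over a free algebra, where $P\to B$ is thh-\'etale if $B\simeq THH(B|P)$.

Their statement is restricted to connective algebras. This excludes the algebras over $KO$, $TMF$ and
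the Lubin-Tate spectra, for instance. Our main objective is to remove the restriction.

\begin{theorem}\label{th:main}
(HKR) Let $R\to A$ be any map of commutative $S$-algebras. Suppose that there are elements
$f_1,\dots,f_r$ generating the unit ideal of $\pi_0A$, compact $R$-modules $M_i$, and thh-\'etale maps of
$R$-algebras $\PP_RM_i\to A[f_i^{-1}]$. Then the derivative map $THH(A|R)\to\Sigma TAQ(A|R)$ admits an
$A$-linear section whose multiplicative extension is an equivalence
$$\PP_A\Sigma TAQ(A|R)\stackrel{\simeq}{\longrightarrow}THH(A|R).$$
\end{theorem}

Two things go wrong without connectivity. First, $THH$ need not satisfy descent along thh-\'etale
maps, as Mathew showed \cite[Theorem 1.2]{Mathew}. Second, a section of the derivative map need not
induce an equivalence. For example, if $R=H\QQ$ and $A=\PP_R\Sigma^{-1}R$, then $THH(A|R)=A[x]$ with $x$
in degree $0$, and $x+x^2$ defines a section which does not generate. So it is not enough to glue local
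sections by a partition of unity.

The compactness hypothesis and the restriction on the covering do not appear in \cite{MM1}. Neither can
be dropped, even for connective algebras: we give two counterexamples to \cite[Theorem 6.1]{MM1} as it is
stated, both over Eilenberg-MacLane base rings. On the other hand, once compactness and flatness are
imposed, connective algebras need much less than smoothness. We say that a module over a connective ring
has \emph{dimension $\le d$} if every map from it to a $(d+1)$-connective module is null. Cell modules
with cells in dimensions $\le d$ are examples.

\begin{theorem}\label{th:conn}
(HKR, connective case) Let $R\to A$ be a map of connective commutative $S$-algebras with $TAQ(A|R)$
compact, and let $p$ be a prime such that $(p-1)!$ is invertible in $\pi_0A$. Suppose that there is a
thh-\'etale covering by flat maps $A\to A_\alpha$, and that there are $R$-algebra maps
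$\PP_RM_\alpha\to A_\alpha$ for which $TAQ(A_\alpha|\PP_RM_\alpha)$ has dimension $\le p-1$. Then the
conclusion of Theorem~\ref{th:main} holds. For every prime $p$, the statement becomes false if the
dimension bound $p-1$ is replaced by $p$.
\end{theorem}

Smoothness is the case $TAQ(A_\alpha|\PP_RM_\alpha)\simeq\ast$. The choice $p=2$ is always allowed.

The paper is arranged as follows.

Section 2 fixes notation and recalls what we need about augmented algebras.

In Section 3 we show that a map from a thh-\'etale algebra to a graded algebra factors through weight
zero. Section 4 defines the smooth algebras we work with and gives the two counterexamples.

Section 5 deals with the first difficulty above. We prove the descent formula
\begin{equation}\label{eq:descent}
(P\otimes_RX)\wedge_PB\stackrel{\simeq}{\longrightarrow}B\otimes_RX
\end{equation}
for every thh-\'etale map $P\to B$ and connected space $X$, provided that $P\otimes_RX$ is a free
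$P$-algebra.

Section 6 deals with the second. We prove that an augmented algebra which is Zariski locally free on
compact modules is free.

In Section 7 we prove both theorems. Theorem~\ref{th:main} is obtained there with any finite connected
complex in place of the circle, and we derive consequences for descent and for iterated $THH$.

We now describe the earlier work. Antieau and Vezzosi \cite{AV} pointed out that the proof in \cite{MM1}
does not construct a global map. The result closest to ours is due to Rau-Murthy \cite{RM}. Building on
\cite{MM2}, he modifies the notions of covering and smoothness and proves a connective HKR theorem for all
connected $X$. (Our counterexamples concern the definitions of \cite{MM1}.) He also proves a nonconnective
theorem \cite[Theorem 1.3]{RM}, in which charts that are $S^n$-\'etale in the sense of Section 3 require
$X$ to be $n$-connected. For thh-\'etale charts this excludes the circle, and so excludes $THH$ itself.
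Theorem~\ref{th:general} reaches finite $(n-1)$-connected $X$, and asks for no compatibility between
charts. Formula (\ref{eq:descent}) was known for connective algebras \cite{MM1,RM}, for maps which are
\'etale on homotopy groups, for simply connected $X$ and for many chromatic Galois extensions
\cite{Mathew}, and for maps with $B\wedge_PB\simeq B$ \cite{RSV}. Lindenstrauss and Richter \cite{LR} make
it part of their definition of a really smooth map. Theorem~\ref{th:descent} shows that over a free algebra
it follows from the thh-\'etale condition.

Several ideas are borrowed. The reading of (\ref{eq:descent}) in terms of covering spaces is Mathew's.
Section 6 is a spectral version of the theorem of Bass, Connell and Wright \cite{BCW}, and uses their
rescaling of automorphisms together with Quillen's patching argument \cite{Quillen}. What has to be added
is a passage between the two affine lines $S[\NN]$ and $\PP_SS$. The use of power maps in
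Theorem~\ref{th:conn} comes from the $\lambda$-decomposition of Hochschild homology
\cite[Chapter 4]{Loday}, and the bound there is analogous to Yekutieli's for smooth schemes \cite{Yek}.

\section{Preliminaries: augmented algebras, THH and TAQ}

We use the $\infty$-categories of modules and commutative algebras of \cite{Lurie}. All algebras are
commutative and all constructions are derived. We write $\Map_R(B,T)$ for the space of $R$-algebra maps,
$[M,N]$ for homotopy classes of module maps, and $A_f$ for $A[f^{-1}]$. A module is $d$-connective if its
homotopy vanishes below degree $d$. Compact modules are the retracts of finite cell modules; they are
dualizable. The free algebra on an $A$-module $M$ is
$$\PP_AM=\bigvee_{j\ge0}D_jM,\qquad D_jM=(M^{\wedge_Aj})_{h\Sigma_j}.$$

An augmented $A$-algebra $C$ has an augmentation ideal $I(C)$, a module of indecomposables $Q(C)$, and a
natural \emph{derivative map} $\partial:I(C)\to Q(C)$; see \cite{Basterra}. These commute with base change.
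We use the same name for the composite $C\to I(C)\to Q(C)$. For $C=\PP_AM$ the derivative map is the
projection onto $M$.

We call $C$ \emph{free} if it is equivalent to some $\PP_AM$ as an augmented algebra. An equivalence of
$A$-algebras suffices, since a translation of the generators carries any augmentation of $\PP_AM$ to the
standard one. Thus $C$ is free exactly when $\partial$ has a section whose extension $\PP_AQ(C)\to C$ is
an equivalence.

For an $R$-algebra $A$ and a space $X$, the tensor $A\otimes_RX$ is characterized by
$$\Map_R(A\otimes_RX,T)\simeq\Map_R(A,T)^X,$$
and $A\otimes_RS^1\simeq THH(A|R)$ by \cite{MSV}. A base point makes $A\otimes_RX$ an augmented
$A$-algebra. Mapping into trivial square-zero extensions gives a natural equivalence
\begin{equation}\label{eq:Q}
Q(A\otimes_RX)\simeq X\wedge TAQ(A|R).
\end{equation}
For $P=\PP_RM$, the adjunctions and the stable splitting of $X_+$ give
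\begin{equation}\label{eq:free}
P\otimes_RX\simeq\PP_R(X_+\wedge M)\simeq\PP_P(X\wedge M\wedge_RP).
\end{equation}
The map $\Map_R(A_f,T)\to\Map_R(A,T)$ is an inclusion of components. Hence for connected $X$
\begin{equation}\label{eq:loc}
(A\otimes_RX)\wedge_AA_f\simeq A_f\otimes_RX.
\end{equation}

The following known result is needed only for Theorem~\ref{th:conn}.

\begin{proposition}\label{prop:tower}
(\cite{Minasian,HH,KP}) An augmented $A$-algebra $C$ has a natural tower of $A$-modules
$\cdots\to F^2\to F^1=I(C)$ with natural equivalences $F^j/F^{j+1}\simeq D_jQ(C)$, such that
$F^1\to F^1/F^2$ is $\partial$. If $A$ is connective and $I(C)$ is $1$-connective, then $F^j$ is
$j$-connective.
\end{proposition}

Under these connectivity hypotheses, then, $Q$ detects equivalences. This has two familiar consequences
for connective algebras $R\to A\to B$ (see \cite{MM1,MM2,RM}).

(a) Every section of the derivative map of $THH(A|R)$ induces an equivalence
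$\PP_A\Sigma TAQ(A|R)\simeq THH(A|R)$.

(b) If $TAQ(B|A)\simeq\ast$, then $THH(A|R)\wedge_AB\simeq THH(B|R)$.

\noindent
For (b) one uses the cofiber sequence $TAQ(A|R)\wedge_AB\to TAQ(B|R)\to TAQ(B|A)$.

\section{Rigidity of thh-\'etale $S$-algebras}

\begin{definition}
Let $n\ge1$. A map $P\to B$ is \emph{$S^n$-\'etale} if $B\to B\otimes_PS^n$ is an equivalence. It is
\emph{thh-\'etale} if it is $S^1$-\'etale.
\end{definition}

Equivalently, $\Map_P(B,T)$ is $(n-1)$-truncated for every $P$-algebra $T$. In particular, thh-\'etale
means that all these spaces are discrete. The condition is stable under base change, and by (\ref{eq:Q})
it implies $TAQ(B|P)\simeq\ast$. Examples of thh-\'etale maps are the maps with $B\wedge_PB\simeq B$, the
\'etale maps of \cite{Lurie}, and the Galois extensions with finite group of \cite{Rognes}.

\begin{proposition}\label{prop:rigid}
(rigidity) Let $C=\bigvee_{j\ge0}C_j$ be an $\NN$-graded commutative $D$-algebra with $C_0=D$. Let
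$\eta:D\to C$ be its unit and $\epsilon:C\to D$ the projection. If $D\to E$ is thh-\'etale, then
$$\epsilon_\ast:\Map_D(E,C)\to\Map_D(E,D)$$
is an equivalence.
\end{proposition}

\begin{proof}
Both spaces are discrete and $\eta_\ast$ is a section. So we take $a:E\to C$, put $e=\epsilon a$, and must
show that $a\simeq\eta e$.

1. For an $E$-algebra $T$, the space $\Map_E(D,T)$ is a fiber of $\Map_D(D,T)\to\Map_D(E,T)$. This is a
map from a point to a discrete space, so its fibers are empty or contractible. Hence $D\wedge_ED\simeq D$.
Let $J$ be the fiber of $e$. Restriction along $e$ is fully faithful, and its image consists of the
$E$-modules $N$ with $J\wedge_EN\simeq\ast$. Call these modules local. They are closed under extensions
and limits.

If a $D$-algebra map $E\to T$ makes $T$ local, then $T\simeq D\wedge_ET$, and so the map is homotopic to
$E\stackrel{e}{\to}D\to T$. It therefore suffices to show that $C$, regarded as an $E$-module through $a$,
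is local.

2. Let $C_{\le j}$ be the algebra obtained by discarding weights above $j$, and put
$\widehat C=\lim C_{\le j}$. As a $D$-module, $\widehat C=\prod C_j$. Each $C_{\le j}$ is a finite
extension of $C$-modules on which $C$ acts through $\epsilon$. These are local, so $\widehat C$ is local.
By step 1, the maps $a$ and $\eta e$ become homotopic in $\widehat C$.

For an $E$-module $K$, write $a^\ast K=K\wedge_EC$ and $K^0=K\wedge_ED$. The homotopy gives a natural
equivalence
$$\theta:a^\ast K\wedge_C\widehat C\simeq K^0\wedge_D\widehat C,$$
which is the identity of $\Sigma^d\widehat C$ when $K=\Sigma^dE$.

3. Let $K$ be a finite cell $E$-module, filtered by attaching one cell at a time. We claim that there is
an equivalence of filtered $C$-modules
$$u:a^\ast K\to K^0\wedge_DC$$
which induces the identity on each filtration quotient $\Sigma^{d_i}C$.

We induct on the number of cells. Suppose that $u$ is given for $K$, and let $y\in\pi_dK$ be the next
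attaching map. Let $a^\ast y$ and $y^0$ be its images in $\pi_da^\ast K$ and $\pi_dK^0$. Consider the
filtered automorphism
$$g=(u\wedge_C\widehat C)\circ\theta^{-1}$$
of $K^0\wedge_D\widehat C$. Each stage of $K^0$ is dualizable, so smashing with it commutes with products.
Hence $g$ is given by a sequence of filtered $D$-linear maps $g_j:K^0\to K^0\wedge_DC_j$. On filtration
quotients, $g_0$ is the identity and the other $g_j$ are zero.

By naturality of $\theta$, the sequence $(g_jy^0)_j$ is the image of $u(a^\ast y)$ under the inclusion
$$\bigoplus_j\pi_d(K^0\wedge_DC_j)\longrightarrow\prod_j\pi_d(K^0\wedge_DC_j).$$
So there is an $m$ with $g_jy^0=0$ for all $j>m$. The finite sum $g_0+\cdots+g_m$ defines a filtered
$C$-linear endomorphism $g'$ of $K^0\wedge_DC$. It is the identity on filtration quotients, so it is an
equivalence. Moreover $g'(y^0\wedge1)=u(a^\ast y)$. Thus $(g')^{-1}u$ carries $a^\ast y$ to $y^0\wedge1$.
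Passing to cofibers extends it over the new cell, which proves the claim.

4. By the claim, for a finite cell module $K$ the map
$$\pi_\ast(K\wedge_EC)\to\pi_\ast(K\wedge_E\widehat C)$$
is isomorphic to the inclusion of a direct sum in a product. Every $E$-module is a filtered colimit of
finite cell modules, so this map is injective for all $K$. For $K=J$ its target vanishes by step 2. Hence
$C$ is local.
\end{proof}

\section{Smooth $S$-algebras}

In \cite{MM1}, a \emph{thh-\'etale covering} is a family of thh-\'etale maps $A\to A_\alpha$ such that the
functors $-\wedge_AA_\alpha$ jointly detect equivalences. The map $R\to A$ is \emph{thh-smooth} if there
is such a covering in which each $A_\alpha$ is thh-\'etale over a free $R$-algebra. We use the following
variant, which stays closer to the definition for discrete rings.

\begin{definition}\label{def:smooth}
The map $R\to A$ is \emph{Zariski $S^n$-smooth} if there are $f_1,\dots,f_r$ generating the unit ideal of
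$\pi_0A$, compact $R$-modules $M_i$, and $S^n$-\'etale maps of $R$-algebras $\PP_RM_i\to A_{f_i}$. For
$n=1$ we say \emph{Zariski thh-smooth}.
\end{definition}

To explain the two changes, we need a supply of algebras for which HKR fails. Given $R$-modules $M,N$ and
a map $\phi:N\to D_jM$ with $j\ge2$, set
$$A(\phi)=\PP_RM\wedge_{\PP_RN}R,$$
where $N$ maps to $\PP_RM$ by $\phi$ and to $R$ by zero. There is a cofiber sequence
\begin{equation}\label{eq:cells}
M\wedge_RA(\phi)\to TAQ(A(\phi)|R)\to\Sigma N\wedge_RA(\phi).
\end{equation}
Let $\sigma:\Sigma D_jM\to D_j\Sigma M$ be the map induced by the diagonal $S^1\to(S^1)^{\wedge j}$.

\begin{lemma}\label{lem:obstruction}
If $\sigma\circ\Sigma\phi$ is not null, then the derivative map of $THH(A(\phi)|R)$ has no section. In
particular, $THH(A(\phi)|R)$ is not a free $A(\phi)$-algebra.
\end{lemma}

\begin{proof}
The algebra $A=A(\phi)$ is the cofiber of $\PP_RN\to\PP_RM$ among augmented $R$-algebras. Its suspension
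in that category is $C=R\wedge_AR\simeq THH(A|R)\wedge_AR$. By base change it suffices to show that the
derivative map of $C$ has no section.

Suspension preserves cofibers, so $C$ is the cofiber of a map $\PP_R\Sigma N\to\PP_R\Sigma M$. The natural
map $\Sigma I(\PP_RM)\to I(\PP_R\Sigma M)$ is $\sigma$ on each summand. Hence our map is given on
generators by $\sigma\circ\Sigma\phi$.

Give $M$ weight $1$ and $N$ weight $j$. Then $C$ and its derivative map are graded. In weight $j$ we have
a cofiber sequence
$$\Sigma N\xrightarrow{\sigma\circ\Sigma\phi}D_j\Sigma M\longrightarrow C_j
\stackrel{\partial}{\longrightarrow}\Sigma^2N=Q(C)_j.$$
Any section of $\partial$, restricted and projected to weight $j$, splits this sequence. That would make
$\sigma\circ\Sigma\phi$ null.
\end{proof}

Now let $R$ be a discrete $\FF_2$-algebra, identified with its Eilenberg-MacLane spectrum, and take $M=R$
and $j=2$. Then $\sigma$ is the projection
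$R\wedge\Sigma\mathbb{RP}^\infty_+\to R\wedge\Sigma\mathbb{RP}^\infty$. The generator of
$H_1(\mathbb{RP}^\infty;\FF_2)$ gives a map $e_1:\Sigma R\to D_2R$ for which $\sigma\circ\Sigma e_1$ is
split injective. So for every nonzero $\xi:N\to\Sigma R$ with $N$ connective, $A=A(e_1\xi)$ is a
connective algebra for which HKR fails.

Suppose in addition that $\xi$ becomes null on a thh-\'etale covering $\{R\to R_i\}$. Then the algebras
$$A\wedge_RR_i\simeq\PP_R(R\vee\Sigma N)\wedge_RR_i$$
form a thh-\'etale covering of $A$, and each is thh-\'etale over $\PP_R(R\vee\Sigma N)$. Thus $A$ is
thh-smooth and contradicts \cite[Theorem 6.1]{MM1}. Here are two such classes $\xi$.

\begin{example}\label{ex:compact}
(compactness is needed) Let $R=\FF_2[z]$, with the Zariski covering $R_z$, $R_{z-1}$. Let $N=R_{z(z-1)}$,
and let $\xi$ classify the extension
$$0\to R\to R_z\oplus R_{z-1}\to N\to0.$$
It splits after inverting $z$ or $z-1$. It does not split over $R$, because there is no nonzero map from
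$N$ to $R_z$ or to $R_{z-1}$.
\end{example}

\begin{example}\label{ex:flat}
(arbitrary coverings are not allowed) Let $R_1=\FF_2[x^{1/2^\infty}]$ and $R_2=\FF_2[y^{1/2^\infty}]$, and
glue them at the origin to form $R=R_1\times_{\FF_2}R_2$. The kernel of $R\to R_1$ is the colimit of
$$R\xrightarrow{y^{1/2}}R\xrightarrow{y^{1/4}}R\longrightarrow\cdots,$$
which is killed by $-\wedge_RR_1$. So $R_1\wedge_RR_1\simeq R_1$, and $R\to R_1$ is thh-\'etale. The same
holds for $R_2$. A module killed by both $R_1$ and $R_2$ is killed by $\FF_2$, and hence is trivial. So we
have a thh-\'etale covering.

Let $N$ be the compact module $R/(x+y)$, and let $\xi$ be the class of $x$ in $[N,\Sigma R]=R/(x+y)$. Its
images in $R_1/x$ and $R_2/y$ vanish. It is nonzero, since $x=(x+y)r$ would force $r$ to be $1$ in $R_1$
and $0$ in $R_2$.
\end{example}

\section{\'Etale Descent}

The condition $B\simeq B\otimes_PX$ is necessary for (\ref{eq:descent}), by \cite[Section 5]{MM1}. We show
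that it is sufficient when $X$ is a sphere of positive dimension and $P\otimes_RX$ is free.

\begin{theorem}\label{th:descent}
(\'etale descent, free case) Let $n\ge1$, let $X$ be an $(n-1)$-connected pointed space, and let $P$ be an
$R$-algebra such that $P\otimes_RX$ is a free $P$-algebra. Then for every $S^n$-\'etale map $P\to B$, the
natural map
$$(P\otimes_RX)\wedge_PB\to B\otimes_RX$$
is an equivalence.
\end{theorem}

\begin{proof}
Put $C=(P\otimes_RX)\wedge_PB$. This is a free augmented $B$-algebra. So it is graded, and its
augmentation $\epsilon:C\to B$ is the projection to weight zero.

Let $T$ be an $R$-algebra. The fibers of
$$q:\Map_R(B,T)\to\Map_R(P,T)$$
are $(n-1)$-truncated. A point of $\Map_R(C,T)$ is a pair $(\gamma,b)$, where $\gamma:X\to\Map_R(P,T)$ and
$b$ is a lift of $\gamma(\ast)$ through $q$. The fiber of $\Map_R(B\otimes_RX,T)\to\Map_R(C,T)$ over this
point is the space of lifts of $\gamma$ extending $b$. We must show that it is contractible.

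Build $X$ from its base point with cells of dimension at least $n$. The space of extensions of a lift over
an $n$-cell is empty or contractible. Over a cell of higher dimension it is contractible. So it suffices
to prove that the composite with the boundary map of $q$,
$$\delta(\gamma,b):\pi_nX\to\pi_n\Map_R(P,T)\to\pi_{n-1}(\Map_P(B,T),b),$$
is constant at the base point.

Put $E=B\otimes_PS^{n-1}$, so that $E=B\wedge_PB$ if $n=1$. For every $B$-algebra $b:B\to T$, the space
$$\Map_B(E,T)\simeq\Omega^{n-1}_b\Map_P(B,T)$$
is discrete. Thus $E$ is thh-\'etale over $B$, and the target of $\delta(\gamma,b)$ is $\Map_B(E,T)$.

The map $\delta$ is natural in $T$. It is therefore enough to treat the universal pair, given by the
identity of $T=C$. By Proposition~\ref{prop:rigid}, $\epsilon$ induces a bijection
$\Map_B(E,C)\to\Map_B(E,B)$. So we may instead treat the pair given by $\epsilon:C\to B$. For that pair
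$\gamma$ is constant, and hence so is $\delta$.
\end{proof}

\section{Zariski Patching}

\begin{theorem}\label{th:patch}
Let $C$ be an augmented $A$-algebra, and let $f_1,\dots,f_r$ generate the unit ideal of $\pi_0A$. If each
$C\wedge_AA_{f_i}$ is free on a compact $A_{f_i}$-module, then $C$ is free.
\end{theorem}

We set up the notation and prove three lemmas first. The module $M=Q(C)$ is compact, since it is compact
on a finite Zariski covering. For an $A$-algebra $B$, let $\End(B)$ be the monoid of homotopy classes of
endomorphisms of the augmented $B$-algebra $\PP_B(M\wedge_AB)$. Restriction to the generators gives
\begin{equation}\label{eq:end}
\End(B)\cong\bigoplus_{j\ge1}\pi_0(M^\vee\wedge_AD_jM\wedge_AB),
\end{equation}
where $M^\vee$ is the dual of $M$. We write $\phi=\sum\phi_j$ accordingly, so that $\phi_1=Q(\phi)$. Let
$G(B)$ be the group of invertible $\phi$ with $\phi_1=1$. By (\ref{eq:end}), the functors $\End$ and $G$
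commute with filtered colimits.

There are two affine lines over $B$:
$$B[t]=B\wedge\Sigma^\infty_+\NN\qquad\text{and}\qquad B\{t\}=B\wedge\PP_SS.$$
Automorphisms can be rescaled over the first. But only the second can be evaluated at an arbitrary
element $b\in\pi_0B'$ of a $B$-algebra $B'$. For $\Phi\in G(B\{t\})$ we denote the resulting element of
$G(B')$ by $\Phi(b)$. The next lemma lets us pass from one line to the other.

\begin{lemma}\label{lem:roots}
The monoid algebra $S[\QQ_{\ge0}]=\Sigma^\infty_+\QQ_{\ge0}$ is the colimit of the free algebras
$S\{t_k\}$, $k\ge1$, along the maps $t_k\mapsto t_{k+1}^{\,k+1}$. The generator $t_k$ maps to $t^{1/k!}$.
\end{lemma}

\begin{proof}
Let $Y_k=\coprod_mB\Sigma_m$ be the free $E_\infty$-space on a point $x_k$, and let $Y$ be the colimit
along $x_k\mapsto(k+1)x_{k+1}$. The colimit in the statement is $\Sigma^\infty_+Y$, and
$\pi_0Y=\QQ_{\ge0}$. So we must show that each component of $Y$ has the integral homology of a point.

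The component of $0$ is a point. The component of $v>0$ is the colimit of the spaces $B\Sigma_{vk!}$ for
large $k$. The group completion of $Y_k$ is $\Omega^\infty S$. By the Barratt-Priddy-Quillen theorem
\cite{BP} and Nakaoka stability \cite{Nakaoka}, the map from $B\Sigma_m$ to the corresponding component of
$\Omega^\infty S$ is a homology isomorphism in a range which tends to infinity with $m$. Hence the
component of $v$ has the homology of a component of
$$\operatorname{colim}\bigl(\Omega^\infty S\stackrel{2}{\to}\Omega^\infty S\stackrel{3}{\to}\cdots\bigr)
\simeq\Omega^\infty H\QQ.$$
This space is discrete.
\end{proof}

\begin{lemma}\label{lem:contract}
For each $\phi\in G(B)$ there is a $\Phi\in G(B\{t\})$ with $\Phi(0)=1$ and $\Phi(1)=\phi$.
\end{lemma}

\begin{proof}
Define $\rho:\End(B)\to\End(B[t])$ by $\rho(\phi)=\sum t^{j-1}\phi_j$. We claim that $\rho$ is a map of
monoids. By (\ref{eq:end}), $\End(B[t])$ embeds in $\End(B[t^{\pm1}])$, so we may check this after
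inverting $t$.

Let $\lambda\in\End(B[t^{\pm1}])$ be the automorphism induced by multiplication by $t$ on the generators.
On their $j$th smash power it acts, $\Sigma_j$-equivariantly, as multiplication by the homotopy fixed
point $t^j$. This fixed point comes from the discrete commutative monoid $\ZZ$, so it is the constant one.
Hence $\lambda$ acts on $D_j$ as multiplication by $t^j$. It follows that
$\rho(\phi)=\lambda\phi\lambda^{-1}$, which proves the claim.

So for $\phi\in G(B)$ we have $\rho(\phi)\in G(B[t])$. Its values at $t=0$ and $t=1$ are $1$ and $\phi$.
Both evaluations extend over $S[\QQ_{\ge0}]$, through the maps of pointed monoids which send all positive
powers of $t$ to $0$, respectively to $1$. They then send $t_k$ to $0$, respectively to $1$. By
Lemma~\ref{lem:roots}, the image of $\rho(\phi)$ in $G(B\wedge S[\QQ_{\ge0}])$ comes from some
$\Phi\in G(B\{t_k\})$. This $\Phi$ has the required values.
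\end{proof}

\begin{lemma}\label{lem:quillen}
Let $h\in\pi_0B$ and $\Phi\in G(B_h\{t\})$. There is an $m$ such that, for all $a,b\in\pi_0B$ with
$a-b\in(h^m)$, the element $\Phi(a)\Phi(b)^{-1}$ is in the image of $G(B)\to G(B_h)$.
\end{lemma}

\begin{proof}
Put $B'=B\{t\}$, and let $W$ be the colimit of the algebras $B'\{s_k\}$, $k\ge0$, along
$s_k\mapsto hs_{k+1}$. Then $W=\PP_{B'}(B'_h)$, and $W_h\simeq B'_h\{s_k\}$ for each $k$. We have
$W=B'\vee I(W)$, and $h$ acts invertibly on $I(W)$. So (\ref{eq:end}) gives isomorphisms
$$\End(W)\cong\End(B')\times_{\End(B'_h)}\End(W_h),\qquad G(W)\cong G(B')\times_{G(B'_h)}G(W_h).$$

The element $\Psi=\Phi(t+s_0)\Phi(t)^{-1}$ of $G(W_h)$ becomes $1$ at $s_0=0$. Thus $(1,\Psi)$ defines an
element of $G(W)$, which comes from $G(B\{t,s_m\})$ for some $m$. Write $a=b+h^mc$, and evaluate at $t=b$,
$s_m=c$. We obtain an element of $G(B)$ whose image in $G(B_h)$ is $\Phi(a)\Phi(b)^{-1}$.
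\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:patch}]
By a trivialization over $B$ we mean a homotopy class of equivalences of augmented algebras
$\tau:\PP_B(M\wedge_AB)\to C\wedge_AB$ with $Q(\tau)=1$. Let $\mathfrak a$ be the set of $f\in\pi_0A$ for
which there is a trivialization over $A_f$. It contains each $f_i$ and is closed under multiplication by
$\pi_0A$. If it is closed under addition, then $1\in\mathfrak a$ and we are done.

Let $f,g\in\mathfrak a$. Replacing $A$ by $A_{f+g}$, we may assume that $f$ and $g$ generate the unit
ideal, and we must find a trivialization over $A$. Choose trivializations $\tau_f$ and $\tau_g$. Put
$\phi=\tau_f^{-1}\tau_g\in G(A_{fg})$, and choose $\Phi$ as in Lemma~\ref{lem:contract}. Apply
Lemma~\ref{lem:quillen} with $(B,h)=(A_f,g)$ and with $(B,h)=(A_g,f)$, and let $m$ work for both. Choose
$a\in\pi_0A$ with $a\in(f^m)$ and $1-a\in(g^m)$. Then
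$$\phi=\bigl(\Phi(1)\Phi(a)^{-1}\bigr)\bigl(\Phi(a)\Phi(0)^{-1}\bigr).$$
The first factor comes from some $\alpha\in G(A_f)$, and the second from some $\beta\in G(A_g)$. So the
trivializations $\tau_f\alpha$ and $\tau_g\beta^{-1}$ agree over $A_{fg}$.

Since $M$ is compact, their restrictions to the generators are elements of the localizations
$[M,I(C)]_f$ and $[M,I(C)]_g$ of one $\pi_0A$-module. These agree in $[M,I(C)]_{fg}$, so they come from a
single $s\in[M,I(C)]$. After inverting $f$ or $g$, we have $\partial s=1$ in $[M,M]$ and the extension
$\PP_AM\to C$ of $s$ is an equivalence. Both statements therefore hold over $A$.
\end{proof}

\section{HKR Theorem}

Theorem~\ref{th:main} is the case $n=1$, $X=S^1$ of the following.

\begin{theorem}\label{th:general}
Let $R\to A$ be Zariski $S^n$-smooth, and let $X$ be a finite $(n-1)$-connected pointed complex. Then the
derivative map of $A\otimes_RX$ has a section which induces an equivalence of augmented $A$-algebras
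$$\PP_A(X\wedge TAQ(A|R))\stackrel{\simeq}{\longrightarrow}A\otimes_RX.$$
\end{theorem}

\begin{proof}
Take $S^n$-\'etale maps $P_i=\PP_RM_i\to A_{f_i}$ as in Definition~\ref{def:smooth}. By (\ref{eq:free}),
$P_i\otimes_RX$ is free, so Theorem~\ref{th:descent} applies. Together with (\ref{eq:loc}) it gives
$$(A\otimes_RX)\wedge_AA_{f_i}\simeq A_{f_i}\otimes_RX\simeq(P_i\otimes_RX)\wedge_{P_i}A_{f_i}
\simeq\PP_{A_{f_i}}(X\wedge M_i\wedge_RA_{f_i}).$$
The generating modules on the right are compact, because $X$ is finite. By Theorem~\ref{th:patch},
$A\otimes_RX$ is free. Its indecomposables are given by (\ref{eq:Q}).
\end{proof}

\begin{remark}
If $A$ itself is $S^n$-\'etale over some $\PP_RM$, no patching is needed, and the finiteness conditions on
$M$ and $X$ may be omitted. Example~\ref{ex:compact} shows that compactness cannot be omitted once there
are two charts. Example~\ref{ex:flat} rules out arbitrary thh-\'etale coverings. We do not know whether
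flat ones can be allowed in the nonconnective case.
\end{remark}

\begin{corollary}
Let $R\to A$ be Zariski thh-smooth.

1. (Descent) For every thh-\'etale map $A\to B$, and in particular for every Galois extension with finite
group, $THH(A|R)\wedge_AB\simeq THH(B|R)$.

2. (Stability) For finite connected pointed $X$, the augmented $A$-algebra $A\otimes_RX$ depends only on
$\Sigma^\infty X$. In particular, the $m$-fold iterated $THH$ is
$$A\otimes_R(S^1)^m\simeq\PP_A\Bigl(\bigvee_{j=1}^m\bigvee_{\binom mj}\Sigma^jTAQ(A|R)\Bigr).$$
\end{corollary}

\begin{proof}
Part 1 is Theorem~\ref{th:descent} with $P=A$, which applies because $THH(A|R)$ is free. Part 2 follows
from Theorem~\ref{th:general} and the stable splitting of the torus.
\end{proof}

We turn to connective algebras.

\begin{proof}[Proof of Theorem~\ref{th:conn}]
For a connective $R$-algebra $B$, let $F^\bullet_B$ be the tower of Proposition~\ref{prop:tower} for
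$THH(B|R)$. Let
$$o_B:\Sigma TAQ(B|R)\to\Sigma F^2_B$$
be the connecting map. It is null exactly when the derivative map has a section. By (a) of Section 2, it
suffices to prove that $o_A=0$.

We first show that $o_B=0$ for $B=A_\alpha$. Put $P=\PP_RM_\alpha$. The derivative map of $THH(P|R)$ has a
section by (\ref{eq:free}). By naturality, $o_B$ vanishes on $\Sigma TAQ(P|R)\wedge_PB$. It therefore
factors through a map
$$o':\Sigma TAQ(B|P)\to\Sigma F^2_B.$$

The pointed self-map of $S^1$ of degree $r$ induces an endomorphism $\psi^r$ of the tower, which is
multiplication by $r$ on the first layer $Q=\Sigma TAQ(B|R)$. Let $2\le j<p$. Since $j!$ is invertible,
$Q^{\wedge j}\to D_jQ$ is split surjective, and so $\psi^r$ is multiplication by $r^j$ on the $j$th layer.
No prime $\ell\ge p$ divides all the integers $r^j-r$, because a polynomial of degree $j$ has at most $j$
roots modulo $\ell$. So there are finitely many $c_r\in\ZZ[1/(p-1)!]$ with $\sum c_r(r^j-r)=1$. The
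endomorphism
$$\theta_j=\sum c_r(r^j-\psi^r)$$
of the tower is the identity on the first layer and zero on the $j$th.

Put $\theta=\theta_{p-1}\cdots\theta_2$, with $\theta=1$ if $p=2$. Since $\theta$ is the identity on the
first layer, $o_B=\Sigma\theta\circ o_B$. On $F^2_B$, the map $\theta$ factors through $F^p_B$. Thus
$\Sigma\theta\circ o'$ factors through the $(p+1)$-connective module $\Sigma F^p_B$. Its source has
dimension $\le p$, so it is null. Hence $o_B=0$.

Now consider the $\pi_0A$-module $L=[\Sigma TAQ(A|R),\Sigma F^2_A]$. By (b) of Section 2, the base change
of $o_A$ to $A_\alpha$ is $o_{A_\alpha}$. Since $TAQ(A|R)$ is compact and $A_\alpha$ is flat, this says
that $o_A$ vanishes in $L\otimes_{\pi_0A}\pi_0A_\alpha$. Let $L_0\subset L$ be the submodule generated by
$o_A$. Flatness gives $HL_0\wedge_AA_\alpha\simeq\ast$ for every $\alpha$. As the $A_\alpha$ form a
covering, $L_0=0$.

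This proves the positive assertion. The sharpness of the bound is the next proposition, with the trivial
covering and $M_\alpha=\ast$.
\end{proof}

\begin{proposition}
For every prime $p$ there is a map $R\to A$ of connective $H\FF_p$-algebras such that $TAQ(A|R)$ is
compact of dimension $\le p$, and the derivative map of $THH(A|R)$ has no section.
\end{proposition}

\begin{proof}
Let $\Gamma=\langle g\rangle$ be cyclic of order $p$. Let it act on the affine space
$W=(\mathbb A^p_{\FF_p})^{p+1}$ by cyclically permuting the coordinates of each factor. Let $M=\FF_p[W]$
and $R=M^\Gamma$. Then $R$ is Noetherian and $M$ is a finitely generated $R$-module. We first show that
the composite
\begin{equation}\label{eq:kappa}
\kappa:\Sigma D_pM\stackrel{\sigma}{\longrightarrow}D_p\Sigma M\longrightarrow\tau_{\le p}D_p\Sigma M
\end{equation}
is not null. Here extended powers are taken over $R$, and $\tau_{\le p}$ is the Postnikov truncation.

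Let $\widetilde U\subset W$ be the complement of the fixed locus. Then $U=\widetilde U/\Gamma$ is open in
$\Spec R$, and $q:\widetilde U\to U$ is a $\Gamma$-torsor. The fixed locus is linear of codimension
$p^2-1\ge p+1$. Hence $H^0(\widetilde U,\OO)=M$ and $H^i(\widetilde U,\OO)=0$ for $0<i<p$. It follows that
$H^{p-1}(U,\OO)\cong H^{p-1}(\Gamma;M)$. The constants are a $\Gamma$-summand of $M$, so
\begin{equation}\label{eq:inj}
H^{p-1}(\Gamma;\FF_p)\to H^{p-1}(U,\OO)\quad\text{is injective.}
\end{equation}

Restriction of $R$-modules to $U$ commutes with extended powers and truncations. It takes $M$ to
$V=q_\ast\OO$. The sheaf $V^{\otimes p}$ consists of the functions on the $p$-fold fiber power of
$\widetilde U$ over $U$. The tuples $(x,gx,\dots,g^{p-1}x)$ form an open and closed copy of $\widetilde U$
in that fiber power. Its stabilizer in $\Sigma_p$ is the cyclic group $\Gamma$, and its distinct translates
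are disjoint. So the sheaf induced from $V$ along $\Gamma\subset\Sigma_p$ is an equivariant summand of
$V^{\otimes p}$. Consequently $\sigma|_U$ has as a retract the suspension of
$$V_{h\Gamma}\to(V\wedge S^{\bar\rho})_{h\Gamma},$$
where $\bar\rho$ is the reduced real regular representation of $\Gamma$.

With $\FF_p$ coefficients, $S^0\to S^{\bar\rho}$ is the Euler class $\FF_p\to\Sigma^{p-1}\FF_p$ of
$\bar\rho$. It is nonzero in $H^{p-1}(\Gamma;\FF_p)$, being a product of Euler classes of nontrivial
characters. The functor $(V\otimes_{\FF_p}-)_{h\Gamma}$ is pullback along the classifying map
$U\to B\Gamma$. So the retract is the map $\Sigma\OO_U\to\Sigma^p\OO_U$ given by the image of the Euler
class. By (\ref{eq:inj}) it is not null. Its target is concentrated in degree $p$, so $\kappa$ is not null.

Since $R$ is Noetherian, a connective $R$-module with finitely generated homotopy groups has a finite
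$(p-1)$-skeleton. By this we mean a map to it, with $p$-connective cofiber, from a finite cell module with
cells in dimensions $0,\dots,p-1$. Choose such skeleta $M'\to M$ and $\phi:N\to D_pM'$. The cofiber of
$\Sigma N\to\Sigma D_pM$ is then $(p+1)$-connective, while the target of $\kappa$ is $p$-truncated. So
$\kappa$ remains nonzero on $\Sigma N$. By naturality of $\sigma$, the map
$\sigma\circ\Sigma\phi:\Sigma N\to D_p\Sigma M'$ is not null.

Take $A=A(\phi)$. By (\ref{eq:cells}), $TAQ(A|R)$ has finitely many cells, all of dimension at most $p$.
By Lemma~\ref{lem:obstruction}, the derivative map has no section.
\end{proof}

\end{document}
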